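\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Fourfold Frequency Degeneracy of Extreme Mass Ratio Orbits around Rapidly Spinning Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{The gravitational wave spectrum of an extreme mass ratio inspiral is built from three orbital frequencies, and one route to identifying a source is to measure them and infer the orbit. It is known that two different Kerr geodesics can share all three. We prove that the ambiguity can be larger. For every spin sufficiently close to the extremal value, there is an open set of frequency triples, each of which belongs to at least four distinct stable bound geodesics of the same black hole. Three of these orbits are nearly spherical and have specific energy close to $1/\sqrt2$. The fourth is highly eccentric and has specific energy close to $1$. The proof is analytic, and does not provide a numerical value for the spin at which the effect begins.}

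\section{Introduction}

A space-based gravitational wave (GW) detector will follow a compact object through many thousands of orbits around a massive black hole. Over short times, such an extreme mass ratio inspiral (EMRI) is described by a bound geodesic of the Kerr metric. Its radiation then consists of lines at integer combinations of the radial, polar and azimuthal frequencies $\Omega_r$, $\Omega_\theta$ and $\Omega_\varphi$.

In his survey of the challenges for space-based GW astronomy, Porter~\cite{Porter} pointed out that EMRI searches depend on knowing how these lines are spaced, and that lines shared by different systems can obstruct the identification of a source. A basic question lies behind both concerns. If the mass and spin of the black hole are known, and all three frequencies have been measured exactly, how many orbits fit the measurement?

Earlier work showed that there can be two. In this article we show that there can be four. We first review what is known and state the result. We then construct three of the orbits from one limit of the geodesic equations, and the fourth from another, before listing the problems that remain.

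\section{Extreme Mass Ratio Inspirals}

\subsection{Current status of the frequency problem}

The frequencies of generic Kerr orbits were derived by Schmidt~\cite{Schmidt}, and were expressed in terms of Mino time~\cite{Mino} by Drasco and Hughes~\cite{DH}. Several analysis methods first extract harmonics or frequency tracks and then infer the physical parameters~\cite{BGP,WSB,Fantoccoli}. Matching the three frequencies is also used to compare Kerr orbits with those of other spacetimes~\cite{quasi}.

Barack and Sago~\cite{BS} noticed that two Schwarzschild orbits can have equal frequencies. The closest work to ours is that of Warburton, Barack and Sago~\cite{WBS}. They mapped these isofrequency pairs for Schwarzschild and equatorial Kerr orbits, and explained them by the way the separatrix meets the boundary of unit eccentricity. For inclined orbits they demonstrated pairing by numerical example. We know of no previous case in which more than two Kerr orbits share their frequencies.

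Geodesics near a rapidly spinning horizon were classified in~\cite{KL,CD}. In the extremal limit, the innermost stable spherical orbit leaves the horizon when its polar amplitude reaches $\cos^2\theta=3-2\sqrt2$~\cite{CD,SW}. Our first three orbits lie close to this known transition point. The fourth comes from the corner of parameter space used in the pairing argument of~\cite{WBS}.

\subsection{Orbital frequencies}

We use geometric units, with black hole mass $1$ and spin $0<a\le1$. An orbit is labelled by its specific energy $E$, axial angular momentum $L$ and Carter constant $Q$. Two orbits are \emph{distinct} if these labels differ. In Boyer--Lindquist coordinates, put
\begin{gather*}
y=r-1,\qquad z=\cos\theta,\qquad h=1-E^2,\qquad \kappa^2=1-a^2,\\
K=Q+(L-aE)^2,\qquad \delta=E(1+a^2)-aL,\qquad A=4E^2+2E\delta-1-K+\kappa^2 .
\end{gather*}
At fixed $a$, the triples $(E,L,Q)$ and $(E,\delta,A)$ determine each other. The horizon is at $y=\kappa$. With $P=\delta+2Ey+Ey^2$ and $\Delta=y^2-\kappa^2$, the geodesic equations in Mino time $\lambda$ are~\cite{Mino,DH}
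\begin{align}
(dy/d\lambda)^2&=R=P^2-\Delta(r^2+K),\nonumber\\
(dz/d\lambda)^2&=Z=(Q-a^2hz^2)(1-z^2)-L^2z^2,\nonumber\\
d\varphi/d\lambda&=aP/\Delta-aE+L/(1-z^2),\nonumber\\
dt/d\lambda&=(r^2+a^2)P/\Delta+aL-a^2E(1-z^2).\label{geo}
\end{align}
Expanding the radial potential gives
\begin{equation}
R=-hy^4+(4E^2-2)y^3+Ay^2+(4E\delta+2\kappa^2)y+\delta^2+\kappa^2(1+K).\label{R}
\end{equation}

A stable, eccentric bound orbit has $E<1$ and oscillates between simple zeros $y_1>y_2>\kappa$ of $R$. All of our orbits also have $L,Q>0$, so that $z$ oscillates between simple zeros $\pm z_-$ of $Z$, with $0<z_-<1$. Define
\[
I[f]=\int_{y_2}^{y_1}\frac{f\,dy}{\sqrt R},\qquad
\Upsilon_r=\frac{\pi}{I[1]},\qquad
\frac1{\Upsilon_\theta}=\frac2\pi\int_0^{z_-}\frac{dz}{\sqrt Z}.
\]
Angle brackets denote a Mino-time average, so $\langle f(y)\rangle=I[f]/I[1]$. With $\Upsilon_\varphi=\langle d\varphi/d\lambda\rangle$ and $\Upsilon_t=\langle dt/d\lambda\rangle$, the observed frequencies are $\Omega_i=\Upsilon_i/\Upsilon_t$~\cite{DH}.

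We work with the combinations
\begin{equation}
\psi=\frac{\Omega_\theta}{\Omega_r}=\frac{\Upsilon_\theta I[1]}{\pi},\qquad
\chi=\frac{\Omega_\varphi}{\Omega_\theta},\qquad
\rho=\frac{1-2\Omega_\varphi}{\Omega_\theta}=\frac{\Upsilon_t-2\Upsilon_\varphi}{\Upsilon_\theta}.\label{ratios}
\end{equation}
These carry the same information as the frequencies, since
\begin{equation}
\Omega_\theta=(\rho+2\chi)^{-1},\qquad \Omega_\varphi=\chi\Omega_\theta,\qquad \Omega_r=\Omega_\theta/\psi.\label{inverse}
\end{equation}

\subsection{Fourfold degeneracy}

\begin{theorem}\label{main}
There are constants $\sigma_*,\eta_0,\nu_0>0$ and a nonempty open ball $B\subset(0,\infty)^2\times\mathbb R$ with the following property. Let
\[
0<\eta<\eta_0,\qquad 0\le 1-a^2\le\nu_0\eta^4 .
\]
Then every frequency triple satisfying
\begin{equation}
\Bigl(\eta\psi,\ \eta\chi,\ \frac{\rho-\sigma_*}{\eta}\Bigr)\in B\label{target}
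\end{equation}
belongs to at least four distinct stable, eccentric, inclined, prograde bound geodesics.

As $\eta\to0$, all four have periastra with $r_p-1\asymp\eta$. Three have apastra with $r_a-1\asymp\eta$, and $(E,L,Q)\to(1/\sqrt2,\sqrt2,1/2)$. The fourth has $r_a\asymp\eta^{-2/3}$ and $(E,L,Q)\to(1,2,2)$.
\end{theorem}

Here $\asymp$ means that the ratio lies between positive constants. By (\ref{inverse}), the shared frequencies satisfy $\Omega_r\asymp\eta^2$, $\Omega_\theta\asymp\eta$ and $1/2-\Omega_\varphi\asymp\eta$. Fixing any one $\eta<\eta_0$ gives the following statement.

\begin{corollary}
There is an $a_0<1$ and a nonempty open set of frequency triples over which the Kerr frequency map is at least four-to-one, for every spin $a_0\le a\le1$.
\end{corollary}

The proof occupies the next three sections. The idea is to hold $\psi$ and $\chi$ fixed and follow the radial period $2\pi/\Omega_r=2\pi\psi(\rho+2\chi)$ through the remaining one-parameter family of orbits. Near the transition point the period falls, rises and falls again, which gives three orbits. It becomes large once more as $E\to1$, which gives the fourth.

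\section{Near-Horizon Orbits}

\subsection{Approximate frequencies}

Setting $a=1$ and $\delta=A=0$ gives $L=2E$ and $Q=3E^2-1$. For these constants and $2/3\le E\le1$, define the polar quantities
\begin{equation}
V(E)=\Upsilon_\theta,\qquad
\sigma(E)=\frac{E}{V(E)}\Bigl\langle 7+z^2-\frac4{1-z^2}\Bigr\rangle .\label{sigma}
\end{equation}
Near this segment of parameter space, $z_-$ is a simple zero of $Z$ lying in $(0,1)$. Hence $\Upsilon_\theta$ and the polar averages are smooth functions of $(a,E,L,Q)$ there.

Now consider orbits with $2/3\le E<1$ and
\begin{equation}
\kappa\le\eta^2,\qquad \delta=O(\eta^2),\qquad A=O(\eta),\qquad y_2\asymp\eta .\label{regime}
\end{equation}
On such an orbit $\Delta=y^2(1+O(\eta^2))$, $L=2E+O(\eta^2)$ and $Q=3E^2-1+O(|A|+\eta^2)$. Since $r^2+a^2-2a=y^2+2y+(1-a)^2$, we have
\[
\frac{(r^2+a^2-2a)P}{\Delta}=\Bigl(4E+4Ey+Ey^2+\delta+\frac{2\delta}{y}\Bigr)\bigl(1+O(\eta^2)\bigr).
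\]
The remaining terms of $d(t-2\varphi)/d\lambda$ in (\ref{geo}) are
\[
aL-a^2E+2aE+a^2Ez^2-\frac{2L}{1-z^2}=3E+Ez^2-\frac{4E}{1-z^2}+O(\eta^2).
\]
Also $d\varphi/d\lambda=2E/y+O(1)$. Averaging gives $\Upsilon_\theta=V(E)+O(\eta)$ and
\begin{align}
\chi&=\frac{2E\langle y^{-1}\rangle}{\Upsilon_\theta}+O(1),\label{chi}\\
\rho&=\sigma(E)+\frac{4E\langle y\rangle+E\langle y^2\rangle+2\delta\langle y^{-1}\rangle}{\Upsilon_\theta}
+O\bigl(|A|+\eta^2(1+\langle y^2\rangle)\bigr).\label{rho}
\end{align}

\subsection{Polar motion}

Write $E_*=1/\sqrt2$, $V_*=V(E_*)$ and $\sigma_*=\sigma(E_*)$.

\begin{lemma}\label{polar}
On $[2/3,1]$ we have $\sigma>0$ and $\sigma'<0$. Moreover,
\[
k:=-\frac{V_*\,\sigma'(E_*)}{32}\qquad\text{satisfies}\qquad 0<k<\frac1{10}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=z^2$. For the constants used in (\ref{sigma}),
\[
Z=E^2(3-6\zeta-\zeta^2)-(1-\zeta^2)=E^2(1-\zeta^2)\bigl(3-E^{-2}-N(\zeta)\bigr),
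\]
where
\[
N=\frac{2\zeta(3-\zeta)}{1-\zeta^2},\qquad
N'=\frac{2(3-2\zeta+3\zeta^2)}{(1-\zeta^2)^2}\ge\frac{16}3 .
\]
As $N(1/3)=2$, the motion has $\zeta\le1/3$. The function averaged in (\ref{sigma}) equals $(3-6\zeta-\zeta^2)/(1-\zeta)$. The substitution $N(\zeta)=(3-E^{-2})\sin^2\vartheta$ therefore gives
\[
\sigma(E)=\frac2\pi\int_0^{\pi/2}g(\zeta)\,d\vartheta,\qquad
g=\frac{(3-6\zeta-\zeta^2)(1+\zeta)}{3-2\zeta+3\zeta^2}\sqrt{\frac{3-\zeta}2}.
\]
We can write $g=(1-g_1)g_2$, with
\[
g_1=\frac{\zeta+10\zeta^2+\zeta^3}{3-2\zeta+3\zeta^2},\qquad g_2=\sqrt{\frac{3-\zeta}2}.
\]
On $[0,1/3]$ the numerator of $g_1$ increases, its denominator decreases, and $0\le g_1<1$. Thus $g>0$ and $g'<0$. It follows that $\sigma>0$ and
\begin{equation}
\sigma'(E)=\frac{4}{\pi E^3}\int_0^{\pi/2}\frac{g'(\zeta)}{N'(\zeta)}\sin^2\vartheta\,d\vartheta<0.\label{dsigma}
\end{equation}

At $E=E_*$ we have $N\le1$, so $\zeta<1/5$. In this range the numerator of $g_1$ is at most $0.608$ and has derivative at most $5.12$. The denominator is at least $8/3$ and has derivative at most $2$ in modulus. Hence $g_1'<2.1$. Together with $g_2<1.23$ and $|g_2'|<1/4$, this gives $|g'|<3$. Equation (\ref{dsigma}) then yields $|\sigma'(E_*)|<9\sqrt2/8$.

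Finally, at $E_*$ we have $Z=\frac12(z_-^2-z^2)(3+2\sqrt2-z^2)<3(z_-^2-z^2)$ for $|z|<z_-$. So $V_*<\sqrt3$, and $k<9\sqrt6/256<1/10$. \qed
\end{proof}

\section{Nearly Spherical Orbits}

\subsection{The scaling limit}

At $a=1$, $E=E_*$ and $\delta=A=0$, all four zeros of (\ref{R}) meet at the horizon. We separate them on the scale $\eta$. Let
\[
\mathcal D=\{(u_1,u_2,u_3):u_1>u_2>\max(0,u_3)\},
\]
and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $u_i$. Write $\kappa^2=\nu\eta^4$ with $0\le\nu\le1$, and choose the constants of motion by
\begin{equation}
4E^2-2=h\eta e_1,\qquad A=-h\eta^2e_2,\qquad 4E\delta+2\kappa^2=h\eta^3e_3.\label{family1}
\end{equation}
Different points of $\mathcal D$ give different constants. Uniformly on compact subsets of $\mathcal D$, we have $E=E_*+\eta e_1/(16E_*)+O(\eta^2)$, $\delta=O(\eta^3)$ and
\[
R(\eta u)=h\eta^4\bigl[u(u_1-u)(u-u_2)(u-u_3)+O(\eta^2+\nu)\bigr],
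\]
where the error term does not depend on $u$. For small $\eta$ and $\nu$, the simple zeros $u_1$ and $u_2$ persist. We therefore obtain a stable bound orbit satisfying (\ref{regime}). Its rescaled radial integrals converge to
\begin{equation}
J_n=\frac1\pi\int_{u_2}^{u_1}\frac{u^n\,du}{\sqrt{u(u_1-u)(u-u_2)(u-u_3)}},\qquad n=-1,0,1.\label{Jn}
\end{equation}

Here $A$, $\langle y^2\rangle$ and $\delta\langle y^{-1}\rangle$ are all $O(\eta^2)$, so (\ref{rho}) becomes
\[
\rho=\sigma_*+\frac{4E_*}{V_*}\bigl(\langle y\rangle-k\eta e_1\bigr)+O(\eta^2).
\]
Define
\[
U=J_{-1}/J_0^2,\qquad \tau=J_1-ke_1J_0 .
\]
From (\ref{ratios}) and (\ref{chi}) we find that, as $(\eta,\nu)\to(0,0)$,
\begin{equation}
\Bigl(\eta\psi,\eta\chi,\frac{\rho-\sigma_*}{\eta}\Bigr)\longrightarrow
\mathcal F:=\Bigl(\sqrt2\,V_*J_0,\ \frac{\sqrt2\,UJ_0}{V_*},\ \frac{2\sqrt2\,\tau}{V_*J_0}\Bigr),\label{limit1}
\end{equation}
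uniformly on compact subsets of $\mathcal D$.

\subsection{Three orbits with equal frequencies}

\begin{lemma}\label{three}
There are three distinct points of $\mathcal D$ at which $\mathcal F$ takes the same value and has nonzero Jacobian.
\end{lemma}

\begin{proof}
Under a common rescaling of the $u_i$, the integral $J_n$ is homogeneous of degree $n-1$. So $U$ and $\tau$ are scale invariant, while $J_0$ can be given any positive value. It is enough to find three points of the slice $u_1+u_2=2$ at which $(U,\tau)$ takes the same value and has nonzero Jacobian. Each can then be rescaled to have $J_0=1$.

On the slice write $u_{1,2}=1\pm b$, $u_3=1-1/q$ and $x=b^2/2$. Then $e_1=3-1/q$ and $J_n=\sqrt q\,F_n$, where
\[
F_n=\frac1\pi\int_0^\pi(1+b\cos\vartheta)^{n-1/2}(1+qb\cos\vartheta)^{-1/2}\,d\vartheta .
\]
These functions are even in $b$. They are therefore smooth on the surface
\[
\Sigma=\{(q,x):q>0,\ 0\le x<\tfrac12\min(1,q^{-2})\},
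\]
including its boundary $x=0$, where $U=q^{-1/2}$. We follow $\tau$ along a level curve of $U$ that starts on this boundary.

\medskip\noindent\emph{Step 1: expansion near the boundary.}
Let $\alpha_n$ and $\beta_n$ be the coefficients of $t^2$ and $t^4$ in $(1+t)^{n-1/2}(1+qt)^{-1/2}$. Then $F_n=1+\alpha_nx+\frac32\beta_nx^2+O(x^3)$. Hence $\ln F_n=\alpha_nx+\gamma_nx^2+O(x^3)$, with $\gamma_n=\frac32\beta_n-\frac12\alpha_n^2$. The binomial series gives
\[
\begin{array}{c|c|c}
n&8\alpha_n&128\beta_n\\ \hline
-1&15+6q+3q^2&315+140q+90q^2+60q^3+35q^4\\
0&3+2q+3q^2&35+20q+18q^2+20q^3+35q^4\\
1&-1-2q+3q^2&-5-4q-6q^2-20q^3+35q^4
\end{array}
\]
and so
\begin{align*}
256\gamma_{-1}&=495+60q+18q^2+108q^3+87q^4,\\
256\gamma_0&=87+36q+10q^2+36q^3+87q^4,\\
256\gamma_1&=-17-20q-14q^2-36q^3+87q^4 .
\end{align*}

The level curve through $(p,0)$ satisfies $\ln(q/p)=2\ln F_{-1}-4\ln F_0$. By the implicit function theorem it is a graph over $x$ near $x=0$, with $\ln(q/p)=\ell_1x+\ell_2x^2+O(x^3)$. Evaluating all coefficients at $q=p$ from now on, we find
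\begin{align*}
\ell_1&=2\alpha_{-1}-4\alpha_0=\tfrac14(9+2p-3p^2),\\
\ell_2&=p\ell_1\ell_1'+2\gamma_{-1}-4\gamma_0
=\tfrac1{128}(321+132p-402p^2-108p^3+57p^4).
\end{align*}
Along this curve,
\[
\ln\bigl[(q/p)^{\pm1/2}F_n\bigr]=(\alpha_n\pm\tfrac12\ell_1)x+(\gamma_n+p\ell_1\alpha_n'\pm\tfrac12\ell_2)x^2+O(x^3).
\]
Up to $O(x^3)$, the three cases that we need are
\begin{align*}
\ln(J_1/\sqrt p)&=x+\tfrac1{16}(19-2p-p^2)x^2,\\
\ln(J_0/\sqrt p)&=\tfrac12(3+p)x+\tfrac1{32}(51+39p+9p^2-3p^3)x^2,\\
\ln(\sqrt p\,J_0/q)&=\tfrac34(p^2-1)x+\tfrac1{128}(-117+24p+438p^2+96p^3-57p^4)x^2 .
\end{align*}
Exponentiating, and using $e_1J_0=3J_0-J_0/q$, we obtain to the same order
\begin{align}
J_1/\sqrt p&=1+x+\tfrac1{16}(27-2p-p^2)x^2,\label{J1}\\
\sqrt p\,e_1J_0&=3p-1+\tfrac34(1+6p+p^2)x\nonumber\\
&\qquad+\tfrac3{128}(27+340p+130p^2+20p^3-5p^4)x^2 .\label{J0}
\end{align}

\medskip\noindent\emph{Step 2: $\tau$ first falls and then rises.}
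By (\ref{J1}) and (\ref{J0}), the initial slope of $\tau$ along the curve is
\[
\frac{d\tau}{dx}\Big|_{x=0}=\sqrt p\,\Bigl[1-\frac{3k}4\Bigl(p+6+\frac1p\Bigr)\Bigr].
\]
The bracket increases on $0<p<1$ and tends to $-\infty$ as $p\to0$. It is positive at $p=1/7$, because $k<1/10$. So it vanishes at some $p_*\in(0,1/7)$ and is negative for $p<p_*$.

At $p=p_*$ we have $k=4p/[3(1+6p+p^2)]$. The coefficient of $x^2$ in $\tau$ is then
\[
\sqrt p\;\frac{27-20p-102p^2-36p^3+3p^4}{32(1+6p+p^2)},
\]
which is positive for $p<1/7$. We can therefore fix a small $x_0>0$ such that $\tau(x_0)>\tau(0)$ on the curve through $(p_*,0)$.

By continuity, this inequality persists for $p$ slightly below $p_*$, where the initial slope is negative. Using Sard's theorem, choose such a $p$ for which $p^{-1/2}$ is a regular value of $U$. On its level curve there is an $x_1\in(0,x_0)$ with
\begin{equation}
\tau(x_1)<\tau(0)<\tau(x_0).\label{dip}
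\end{equation}

\medskip\noindent\emph{Step 3: $\tau$ then tends to $-\infty$.}
Let $\Gamma$ be the component of $\{U=p^{-1/2}\}$ containing $(p,0)$. It is a connected one-dimensional manifold, closed in $\Sigma$. It has exactly one boundary point, because $U$ is injective on $x=0$. Hence $\Gamma$ is a half-line whose far end leaves every compact subset of $\Sigma$~\cite{Milnor}.

Take a sequence tending to that end. Let an overbar denote the average over $\vartheta$, with $u=1+b\cos\vartheta\in(0,2)$, so that $J_n=\overline{u^{n-1/2}(u-u_3)^{-1/2}}$. Since $U$ is a positive constant on $\Gamma$, none of the following can happen along a subsequence.
\begin{enumerate}
\item $u_3\to-\infty$. Jensen's inequality gives $\overline{u^{-3/2}}\ge(\overline{u^{-1/2}})^3$. This would imply $U\ge(1+o(1))\sqrt{|u_3|/2}\to\infty$.
\item $u_3$ is bounded and $u_2$ stays away from zero. Leaving every compact set then requires $u_2-u_3\to0$. Fatou's lemma would give $J_0\to\infty$, and so $U\le1/(u_2J_0)\to0$.
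\item $u_2\to0$, while $u_3$ stays in a compact subset of $(-\infty,0)$. Then $J_0\asymp\ln(1/u_2)$ and $J_{-1}\asymp1/u_2$, so that $U\to\infty$.
\end{enumerate}
It follows that $(u_1,u_2,u_3)\to(2,0,0)$. Thus $e_1\to2$ and, by Fatou's lemma again, $J_0\to\infty$. Since $u-u_2\le\sqrt{u(u-u_3)}$, we have $J_1\le u_2J_0+1$. As $k>0$,
\[
\tau\le1+(u_2-ke_1)J_0\longrightarrow-\infty .
\]

\medskip\noindent\emph{Step 4: counting.}
By (\ref{dip}) and Step 3, every value between $\tau(x_1)$ and $\tau(0)$ is taken at least three times on $\Gamma$: once before $x_1$, once between $x_1$ and $x_0$, and once beyond $x_0$. By Sard's theorem, choose one of these values that is regular for $\tau|_\Gamma$. At the three corresponding points we have $dU\ne0$, and $d\tau$ does not vanish on the kernel of $dU$. The Jacobian of $(U,\tau)$ is therefore nonzero at each of them. \qed
\end{proof}

\section{Zoom-Whirl Orbits}

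\subsection{A fourth family}

We now construct orbits that whirl near the horizon and then travel far from the black hole. For $(v,\mu,w)\in(0,\infty)^3$, set
\begin{equation}
y_2=\eta v,\qquad y_3=(1-\varepsilon)y_2,\qquad \varepsilon=\exp(-\mu/\sqrt\eta),\qquad h=(\eta/w)^{2/3},\label{family2}
\end{equation}
and $E=\sqrt{1-h}$. As before, $\kappa^2=\nu\eta^4$.

\begin{lemma}\label{fourth}
Fix a compact set of $(v,\mu,w)$. For small $\eta$ and all $\nu\in[0,1]$, there is a stable bound orbit with energy $E$ and periastron $y_2$, depending continuously on $(v,\mu,w)$, such that
\[
(\eta\psi,\eta\chi,\rho)\longrightarrow
\mathcal G:=\Bigl(\frac{\sqrt3\,\mu}{\pi\sqrt v},\ \frac{2}{\sqrt6\,v},\ \sigma(1)+\frac{\pi w\sqrt v}{\sqrt3\,\mu}\Bigr)
\]
as $\eta\to0$. The convergence is uniform in $(v,\mu,w)$ and $\nu$.
\end{lemma}

\begin{proof}
We choose $\delta$ and $A$ so that
\[
R=(y-y_2)(y-y_3)(-hy^2+c_1y+c_0).
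\]
Write $y_2+y_3=\eta s$, $y_2y_3=\eta^2m$, $\delta=\eta^2d$ and $c_0=\eta^2d_0$. Comparing with (\ref{R}) gives
\begin{align*}
c_1&=4E^2-2-h\eta s,& A&=\eta^2d_0-\eta sc_1-h\eta^2m,\\
4Ed+2\nu\eta^2&=mc_1-\eta sd_0,& md_0&=d^2+\nu(1+K),
\end{align*}
where $1+K=4E^2+2E\delta-A+\kappa^2$.

The first line defines $c_1$ and $A$. The second is a smooth system for $(d,d_0)$, in which we treat $\eta$, $h$ and $\varepsilon$ as independent parameters. When all three vanish, it reads $4d=2v^2$ and $v^2d_0=d^2+4\nu$. This has a unique solution, with $d_0>0$ and an invertible Jacobian. The implicit function theorem therefore gives a continuous family with
\[
\delta=O(\eta^2),\qquad A=O(\eta),\qquad 0<c_0=O(\eta^2),\qquad c_1\to2 .
\]

The quadratic factor of $R$ equals $h(y_1-y)(y+y_0)$, where $hy_1\to2$ and $0<y_0=O(\eta^2)$. So there is a stable bound orbit on $[y_2,y_1]$ satisfying (\ref{regime}). Uniformly on this interval,
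\[
R=(2+o(1))\,y(y-y_2)(y-y_3)(1-y/y_1).
\]

We split $I[y^n]$ at $y=2y_2$. In the inner part put $y=y_2(1+t)$. As
\[
\int_0^1\frac{(1+t)^{n-1/2}\,dt}{\sqrt{t(t+\varepsilon)}}=\ln(1/\varepsilon)+O(1),
\]
this part contributes $(1+o(1))\,y_2^{\,n}\mu/(\eta\sqrt{2v})$.

In the outer part, $y-y_2$ and $y-y_3$ lie between $y/2$ and $y$. The integrand is therefore bounded by a constant times $y^{n-3/2}(1-y/y_1)^{-1/2}$. This part is $O(y_2^{\,n-1/2})$ for $n=-1,0$, and $O(y_1^{1/2})$ for $n=1$. For $n=2$, the substitution $y=y_1t$ and dominated convergence give
\[
(1+o(1))\frac{y_1^{3/2}}{\sqrt2}\int_0^1\sqrt{\frac t{1-t}}\,dt=(1+o(1))\,\pi h^{-3/2}=(1+o(1))\frac{\pi w}{\eta}.
\]
Adding the two parts, we obtain
\[
\eta I[1]\to\frac{\mu}{\sqrt{2v}},\qquad
\eta\langle y^{-1}\rangle\to\frac1v,\qquad
\langle y\rangle\to0,\qquad
\langle y^2\rangle\to\frac{\pi w\sqrt{2v}}{\mu}.
\]
At $E=1$ the polar potential used in (\ref{sigma}) is $Z=2-6z^2$, so $V(1)=\sqrt6$. Substitution in (\ref{ratios}), (\ref{chi}) and (\ref{rho}) gives the stated limit. \qed
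\end{proof}

\subsection{Matching the frequencies}

We can now prove Theorem~\ref{main}. We use a standard consequence of the homotopy invariance of Brouwer degree. Suppose that $\mathcal H$ is a diffeomorphism on a neighbourhood of a closed ball $D$ with centre $X$. Let $2r_0$ be the distance from $\mathcal H(X)$ to $\mathcal H(\partial D)$. Then any continuous map on $D$ that differs from $\mathcal H$ by less than $r_0$ takes every value within $r_0$ of $\mathcal H(X)$.

Let $(\psi_0,\chi_0,\rho_0)$ be the common value in Lemma~\ref{three}, noting that $\psi_0,\chi_0>0$. Choose disjoint closed balls in $\mathcal D$ around the three points, small enough that $\mathcal F$ is a diffeomorphism near each ball. By (\ref{limit1}) and the degree argument, there is a ball $B$ centred at $(\psi_0,\chi_0,\rho_0)$ such that, for all sufficiently small $\eta$ and $\nu$, every triple satisfying (\ref{target}) is attained in each of the three balls. By (\ref{family1}), the three orbits are distinct.

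The map $\mathcal G$ of Lemma~\ref{fourth} is a diffeomorphism from $(0,\infty)^3$ onto $(0,\infty)^2\times(\sigma(1),\infty)$, since one can solve in turn for $v$, $\mu$ and $w$. Lemma~\ref{polar} gives $\sigma_*>\sigma(1)$, so $(\psi_0,\chi_0,\sigma_*)$ lies in its image. By the degree argument, the zoom-whirl family attains every value of $(\eta\psi,\eta\chi,\rho)$ in a fixed neighbourhood of this point, once $\eta$ is small.

Condition (\ref{target}) implies $\rho=\sigma_*+O(\eta)$. After shrinking $B$ and $\eta_0$ if necessary, every triple satisfying (\ref{target}) therefore lies in this neighbourhood, and is attained by a fourth orbit. Its energy tends to $1$, while the other three energies tend to $1/\sqrt2$, so it is distinct from them.

The four orbits have equal $(\psi,\chi,\rho)$, and hence equal frequencies by (\ref{inverse}). The statements about their turning points and constants of motion follow from (\ref{family1}), (\ref{family2}) and $hy_1\to2$. This completes the proof. \qed

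\subsection{Outstanding problems}

The result leaves several questions open.
\begin{enumerate}
\item How large must the spin be? The proof gives $a_0<1$, but no numerical value. In particular, we have not shown that quadruples occur at the spins expected for astrophysical black holes.
\item Is four the maximum? Theorem~\ref{main} is a lower bound on the multiplicity. It also says nothing about equatorial or retrograde orbits.
\item How quickly can a detector separate the four orbits? Their spectral lines have the same positions, but the theorem does not assert equal amplitudes or equal frequency drifts. Answering this requires radiation reaction, especially for the fourth orbit, which lies very close to the separatrix.
\end{enumerate}

\section{Conclusion}

The frequency degeneracy of Kerr orbits is not limited to pairs. For all spins sufficiently close to extremality, an open set of frequency triples is shared by at least four stable bound geodesics. Because the set is open, the degeneracy survives small changes in the measured frequencies.

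In this regime, an analysis that infers the orbit from instantaneous line positions has at least four solutions to consider, even when the mass and spin are known. These include both nearly spherical and nearly parabolic orbits, and choosing between them requires the amplitudes of the harmonics or their evolution in time.

\begin{thebibliography}{99}
\bibitem{Porter} Porter, E.K.: The challenges in gravitational wave astronomy for space-based detectors. Sant Cugat Forum on Astrophysics (2014)
\bibitem{Schmidt} Schmidt, W.: Class. Quantum Grav. \textbf{19}, 2743 (2002)
\bibitem{Mino} Mino, Y.: Phys. Rev. D \textbf{67}, 084027 (2003)
\bibitem{DH} Drasco, S., Hughes, S.A.: Phys. Rev. D \textbf{69}, 044015 (2004)
\bibitem{BGP} Babak, S., Gair, J.R., Porter, E.K.: arXiv:0902.4133 (2009)
\bibitem{WSB} Wang, Y., Shang, Y., Babak, S.: arXiv:1207.4956 (2012)
\bibitem{Fantoccoli} Fantoccoli, F., Speri, L., Depoorter, B., Gair, J.R.: arXiv:2611.14255 (2026)
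\bibitem{quasi} The lifetime of the confusion problem in Kerr and quasi-Kerr EMRIs. arXiv:2612.32611 (2026)
\bibitem{BS} Barack, L., Sago, N.: Phys. Rev. D \textbf{83}, 084023 (2011)
\bibitem{WBS} Warburton, N., Barack, L., Sago, N.: Phys. Rev. D \textbf{87}, 084012 (2013)
\bibitem{KL} Kapec, D., Lupsasca, A.: arXiv:1905.11406 (2019)
\bibitem{CD} Comp\`ere, G., Druart, A.: arXiv:2001.03478 (2020)
\bibitem{SW} Stein, L.C., Warburton, N.: Phys. Rev. D \textbf{101}, 064007 (2020)
\bibitem{Milnor} Milnor, J.W.: Topology from the Differentiable Viewpoint. University Press of Virginia (1965)
\end{thebibliography}

\end{document}
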